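\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title{On the weak tightness, greedy subcovers, and pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carlson's theorem that $L(X^c_\kappa)\leq 2^{L(X)wt(X)\cdot\kappa}$ for every space $X$, where $wt(X)$ is the weak tightness. The subcover is found greedily: cover one new point at a time, preferring a point in the closure of those already chosen. The pressing-down lemma shows that this process stops before stage $(2^\kappa)^+$ when $L(X)wt(X)\leq\kappa$. No saturated sets, networks, closing-off construction or elementary submodels are needed. For compact spaces a variant of the rule removes the density requirement in the definition of $wt(X)$. It follows that a power homogeneous compactum covered by countably many countably tight subspaces has cardinality at most $\cont$, which answers a question of Juh\'asz and van Mill.
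\end{abstract}

\maketitle

\section{Introduction.}

In 1969 Arhangel'ski\u{\i} \cite{Arh} proved that a first countable compactum has at most $\cont$ points. Pytkeev later turned this into a covering theorem, in which $G_\kappa$-sets take the place of points. Write $X_\kappa$ for the set $X$ with the topology generated by its $G_\kappa$-sets.

\begin{theorem}[Pytkeev \cite{Pyt}]
Every compactum $X$ satisfies $L(X_\kappa)\leq 2^{t(X)\cdot\kappa}$ for each infinite cardinal $\kappa$.
\end{theorem}

Carlson, Porter and Ridderbos \cite{CPR} extended this to arbitrary spaces by means of a variant $X^c_\kappa$ of $X_\kappa$ (Definition~\ref{gk}). Building on work of Juh\'asz and van Mill \cite{JvM}, Carlson then replaced $t(X)$ by the weak tightness $wt(X)\leq t(X)$ (Definition~\ref{wt}). Our purpose is to give a simpler proof of his result. No separation axiom is assumed in it.

\begin{mt}[Carlson \cite{Car}]
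The inequality $L(X^c_\kappa)\leq 2^{L(X)wt(X)\cdot\kappa}$ holds for every space $X$ and every infinite cardinal $\kappa$.
\end{mt}

The proof in \cite{Car} has four parts. A recursion of length $\omega$ produces so-called saturated sets. A lemma shows that closure commutes with unions of $\kappa^+$-chains of such sets. A second lemma, based on the $\theta$-networks of \cite{CPR}, covers the closure of a small set by a small subfamily. Finally, two interlocking chains are built by the closing-off method of Pol and \v{S}apirovski\u{\i} (see \cite{Pol}). The later arguments with weak tightness in \cite{BC} and \cite{Car2} also rely on saturated sets and closing off. The shortest earlier argument that we know is that of Bella and Spadaro \cite[\S3]{BS}, which is stated for a class of homogeneous compacta but adapts to the general case. There the closing off is done by a suitably closed elementary submodel $M$. One shows that the members of the cover lying in $M$ cover $\cl{X\cap M}$, and then that they cover $X$.

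We replace these constructions by a single rule: \emph{cover one uncovered point at each stage, taking it from the closure of the earlier points whenever possible}. The rule refers neither to $L(X)$ nor to $wt(X)$, and it has no inductive conditions to maintain. We never have to prove that a closure is covered, since at each stage either it is covered or it supplies the next point. In both cases the stage is identified by $\kappa$ objects from earlier stages, and the pressing-down lemma finishes the proof.

The individual observations used in the two cases are not new. The inclusion \eqref{trace} is the idea behind the classical bound $|\cl{D}|\leq|D|^{t(X)\psi_c(X)}$, and it appears for $G^c_\kappa$-sets in \cite{BS}. Our sets $S_\alpha$ are the first step of the saturation process of \cite{JvM} and \cite{Car}. The Lindel\"of degree is used as in the last step of the usual closing-off proof. Pressing down on $(2^\kappa)^+$ is familiar from proofs of the Erd\H{o}s--Rado theorem and the $\Delta$-system lemma. Our contribution is the selection rule, which makes these observations sufficient by themselves.

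Section 2 contains the whole proof of the Main Theorem. The other two sections are not needed for it, and show what a change of rule can achieve. In \S3 we prove that for compact spaces the subspaces in the definition of $wt(X)$ need not be dense. In \S4 we use this to remove the density hypothesis from the theorem on power homogeneous compacta in \cite{Car}.

Notation for cardinal functions follows \cite{Juh}. A \emph{compactum} is a compact Hausdorff space, and $[A]^{\leq\kappa}$ is the family of subsets of $A$ of size at most $\kappa$.

\section{A short proof of the Main Theorem.}

We first recall the notions in the statement. For infinite $\kappa$, the inequality $L(X)\leq\kappa$ means that every open cover of $X$ has a subcover of size at most $\kappa$. This property passes to closed subspaces. For $A\subseteq X$ put $cl_\kappa A=\bigcup\{\cl{B}:B\in[A]^{\leq\kappa}\}$. Then $t(X)\leq\kappa$ means that $\cl{A}=cl_\kappa A$ for all $A\subseteq X$.

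\begin{definition}[\cite{Car}]\label{wt}
The \emph{weak tightness} $wt(X)$ is the least infinite $\kappa$ such that $X$ is the union of a family $\scr{C}$ of at most $2^\kappa$ subspaces, each $C\in\scr{C}$ satisfying $t(C)\leq\kappa$ and $cl_{2^\kappa}C=X$.
\end{definition}

The same family $\scr{C}$ then has these properties for every $\kappa\geq wt(X)$.

\begin{definition}\label{gk}
A set $G\subseteq X$ is a \emph{$G^c_\kappa$-set} if $G=\bigcap\scr{U}=\bigcap_{U\in\scr{U}}\cl{U}$ for some family $\scr{U}$ of at most $\kappa$ open sets, called a \emph{witness} for $G$. These sets include $X$ and are closed under finite intersections, so they form a base for a topology. The resulting space is $X^c_\kappa$.
\end{definition}

The only result we quote is the pressing-down lemma, applied to the stationary set of ordinals of cofinality $\kappa^+$.

\begin{lemma}[Fodor; see {\cite[Theorem 8.7]{Jech}}]\label{fodor}
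Let $\kappa<\lambda$ be infinite cardinals. If $f(\alpha)<\alpha$ for every $\alpha<\lambda^+$ of cofinality $\kappa^+$, then $f$ is constant on a set of $\lambda^+$ such ordinals.
\end{lemma}

\begin{proof}[Proof of the Main Theorem]
Increasing $\kappa$ only enlarges the class of $G^c_\kappa$-sets, so we may assume that $L(X)wt(X)\leq\kappa$. Put $\lambda=2^\kappa$, and suppose that some cover $\scr{G}$ of $X$ by $G^c_\kappa$-sets has no subcover of size at most $\lambda$. For $\alpha<\lambda^+$, writing $Y_\alpha=\{x_\beta:\beta<\alpha\}$, choose recursively a point
\[
x_\alpha\in X\setminus\bigcup_{\beta<\alpha}G_\beta,
\qquad\text{with $x_\alpha\in\cl{Y_\alpha}$ whenever possible,}
\]
and a set $G_\alpha\in\scr{G}$ containing $x_\alpha$.

Let $\scr{U}_\alpha$ be a witness for $G_\alpha$, and let $\scr{C}$ be as in Definition~\ref{wt}. Since $|\scr{C}|\leq\lambda$ and $x_\alpha\in cl_\lambda C$ for each $C\in\scr{C}$, there is $S_\alpha\in[X]^{\leq\lambda}$ with $x_\alpha\in\cl{C\cap S_\alpha}$ for all $C\in\scr{C}$. Put $D_\alpha=\bigcup_{\beta<\alpha}S_\beta$ and $\scr{W}_\alpha=\bigcup_{\beta<\alpha}\scr{U}_\beta$. We give each $\alpha<\lambda^+$ a label $\scr{A}_\alpha$, which is a family of at most $\kappa$ sets.

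\smallskip
\emph{Case 1: $x_\alpha\in\cl{Y_\alpha}$.} Take $C\in\scr{C}$ containing $x_\alpha$. As $\cl{Y_\alpha}\subseteq\cl{C\cap D_\alpha}$ and $t(C)\leq\kappa$, there is $A\in[D_\alpha]^{\leq\kappa}$ with $x_\alpha\in\cl{A}$. Let $\scr{A}_\alpha=\{U\cap A:U\in\scr{U}_\alpha\}$. Each $U\in\scr{U}_\alpha$ is a neighborhood of $x_\alpha$, so
\begin{equation}\label{trace}
x_\alpha\in\bigcap_{B\in\scr{A}_\alpha}\cl{B}\subseteq\bigcap_{U\in\scr{U}_\alpha}\cl{U}=G_\alpha.
\end{equation}
Two ordinals $\beta<\alpha$ in this case have different labels, for otherwise \eqref{trace} would give $x_\alpha\in G_\beta$.

\smallskip
\emph{Case 2: $x_\alpha\notin\cl{Y_\alpha}$.} By our rule, $\cl{Y_\alpha}\subseteq\bigcup_{\beta<\alpha}G_\beta$. Each of these sets $G_\beta$ omits $x_\alpha$, and so lies in a member of $\scr{U}_\beta$ that omits $x_\alpha$. As $L(X)\leq\kappa$, there is $\scr{A}_\alpha\in[\scr{W}_\alpha]^{\leq\kappa}$ whose union contains $Y_\alpha$ and omits $x_\alpha$. Two ordinals $\beta<\alpha$ in this case have different labels, since $x_\beta$ is covered by $\scr{A}_\alpha$ but not by $\scr{A}_\beta$.

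\smallskip
Thus no label is used more than twice. Now $\scr{A}_\alpha$ involves at most $\kappa$ points of $D_\alpha$ or at most $\kappa$ members of $\scr{W}_\alpha$. Hence, if $\alpha$ has cofinality $\kappa^+$, then
\[
\scr{A}_\alpha\subseteq[D_\gamma]^{\leq\kappa}\cup\scr{W}_\gamma\quad\text{for some }\gamma<\alpha.
\]
By Lemma~\ref{fodor}, a single $\gamma$ serves for $\lambda^+$ ordinals $\alpha$. But $|D_\gamma|\leq\lambda$ and $|\scr{W}_\gamma|\leq\lambda$, so these ordinals share at most $\lambda^\kappa=\lambda$ labels. This is a contradiction.
\end{proof}

Carlson's cardinality bound follows as in \cite{Car}.

\begin{corollary}[\cite{Car}]
Every Hausdorff space $X$ satisfies $|X|\leq 2^{L(X)wt(X)\psi(X)}$.
\end{corollary}

\begin{proof}
Let $\kappa=L(X)wt(X)\psi(X)$ and $x\in X$. The set $X\setminus\{x\}$ is a union of at most $\kappa$ closed sets, so it is covered by at most $\kappa$ open sets $W$ with $x\notin\cl{W}$. The sets $X\setminus\cl{W}$ witness that $\{x\}$ is a $G^c_\kappa$-set. Apply the Main Theorem to the cover by singletons.
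\end{proof}

\section{A generalization for compact spaces.}

In Case 2 above, any uncovered point would do. In a compact space a more careful choice makes the sets $S_\alpha$ unnecessary, and with them the condition $cl_{2^\kappa}C=X$.

\begin{theorem}\label{compact}
Let $\kappa$ be infinite, and let $X$ be a compact space covered by a family $\scr{C}$ of at most $2^\kappa$ subspaces of tightness at most $\kappa$. Then $L(X^c_\kappa)\leq 2^\kappa$.
\end{theorem}

\begin{proof}
Put $\lambda=2^\kappa$, and suppose that a cover $\scr{G}$ by $G^c_\kappa$-sets has no subcover of size at most $\lambda$. For $\alpha<\lambda^+$ we choose a point $x_\alpha\notin\bigcup_{\beta<\alpha}G_\beta$, a set $G_\alpha\in\scr{G}$ containing it, a witness $\scr{U}_\alpha$ for $G_\alpha$, and a label. Define $Y_\alpha$ and $\scr{W}_\alpha$ as before.

\smallskip
\emph{Case 1: $cl_\kappa Y_\alpha\not\subseteq\bigcup_{\beta<\alpha}G_\beta$.} Choose $A\in[Y_\alpha]^{\leq\kappa}$ and $x_\alpha\in\cl{A}\setminus\bigcup_{\beta<\alpha}G_\beta$, and use the label $\{U\cap A:U\in\scr{U}_\alpha\}$. By \eqref{trace}, different ordinals in this case have different labels.

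\smallskip
\emph{Case 2: $cl_\kappa Y_\alpha\subseteq\bigcup_{\beta<\alpha}G_\beta$.} Take $p\notin\bigcup_{\beta<\alpha}G_\beta$ and let
\[
K=X\setminus\bigcup\{U\in\scr{W}_\alpha:p\notin U\}.
\]
This closed set contains $p$ and misses $\bigcup_{\beta<\alpha}G_\beta$. By compactness and Zorn's lemma there is a maximal family $\scr{D}\subseteq\scr{C}$, possibly empty, for which
\[
F=K\cap\bigcap_{D\in\scr{D}}\cl{D\cap Y_\alpha}
\]
is non-empty. Choose $x_\alpha\in F$ and $C\in\scr{C}$ containing $x_\alpha$. Since $t(C)\leq\kappa$ and $x_\alpha\notin cl_\kappa Y_\alpha$, we have $x_\alpha\notin\cl{C\cap Y_\alpha}$. Hence $C\notin\scr{D}$, and maximality gives $F\cap\cl{C\cap Y_\alpha}=\varnothing$. By compactness there are finite families $\scr{E}\subseteq\scr{D}$ and $\scr{V}\subseteq\{U\in\scr{W}_\alpha:p\notin U\}$ such that
\begin{equation}\label{finite}
\cl{C\cap Y_\alpha}\cap\bigcap_{E\in\scr{E}}\cl{E\cap Y_\alpha}\subseteq\bigcup\scr{V}.
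\end{equation}
Use the label $(C,\scr{E},\scr{V})$, and note that $x_\alpha\notin\bigcup\scr{V}$.

Suppose that some $\beta<\alpha$ in Case 2 had the same label. Then $x_\beta\in C\cap Y_\alpha$, and $x_\beta\in\cl{E\cap Y_\beta}\subseteq\cl{E\cap Y_\alpha}$ for all $E\in\scr{E}$, while $x_\beta\notin\bigcup\scr{V}$. This contradicts \eqref{finite}.

\smallskip
So again no label is used more than twice. If $\alpha$ has cofinality $\kappa^+$, then for some $\gamma<\alpha$ its label belongs to
\[
\bigl[[Y_\gamma]^{\leq\kappa}\bigr]^{\leq\kappa}\cup\bigl(\scr{C}\times[\scr{C}]^{<\omega}\times[\scr{W}_\gamma]^{<\omega}\bigr),
\]
a set of size at most $\lambda$. By Lemma~\ref{fodor} a single $\gamma$ serves for $\lambda^+$ ordinals, a contradiction.
\end{proof}

\section{An application to power homogeneous compacta.}

A space is \emph{power homogeneous} if one of its non-zero powers is homogeneous, and it is \emph{$\sigma$-CT} if it is covered by countably many countably tight subspaces. Juh\'asz and van Mill \cite{JvM} asked whether every infinite homogeneous $\sigma$-CT compactum has cardinality $\cont$. They proved this when the subspaces are dense or finite in number, and Carlson \cite[Theorem 4.6]{Car} extended the dense case to power homogeneous compacta. We know of no earlier answer in general.

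With Theorem~\ref{compact} in place of the Main Theorem, Carlson's deduction needs no density. It uses the following four known results. Call a set \emph{subseparable} if it lies in the closure of a countable subset of the space.

\begin{lemma}[{\cite[Lemma 2.4]{JvM} with \cite[Lemma 4.2]{Car}}; see {\cite[\S3]{Car2}}]\label{pichi}
A power homogeneous $\sigma$-CT compactum has countable $\pi$-character.
\end{lemma}

\begin{lemma}[Juh\'asz, van Mill {\cite[Theorem 2.5]{JvM}}]\label{subsep}
In a non-empty $\sigma$-CT compactum, some non-empty $G_\delta$-set is subseparable.
\end{lemma}

\begin{lemma}[Arhangel'ski\u{\i}, van Mill, Ridderbos {\cite[Corollary 2.9]{AvMR}}]\label{spread}
If a power homogeneous compactum of countable $\pi$-character contains a non-empty closed subseparable $G_\delta$-set, then it is covered by such sets.
\end{lemma}

\begin{lemma}[Ridderbos {\cite[Theorem 3.4]{Rid}}]\label{density}
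Every power homogeneous Hausdorff space $X$ satisfies $|X|\leq d(X)^{\pi\chi(X)}$.
\end{lemma}

\begin{theorem}\label{ph}
Every power homogeneous $\sigma$-CT compactum $X$ has cardinality at most $\cont$.
\end{theorem}

\begin{proof}
Assume $X\neq\varnothing$. By regularity, the set given by Lemma~\ref{subsep} contains a non-empty closed $G_\delta$-set. Lemmas~\ref{pichi} and \ref{spread} then give a cover of $X$ by closed subseparable $G_\delta$-sets. These are $G^c_\omega$-sets because $X$ is normal, so by Theorem~\ref{compact} at most $\cont$ of them cover $X$. Hence $d(X)\leq\cont$, and Lemmas~\ref{pichi} and \ref{density} yield $|X|\leq\cont^\omega=\cont$.
\end{proof}

An infinite homogeneous compactum has no isolated points, and so has at least $\cont$ points. The question of Juh\'asz and van Mill therefore has a positive answer.

The choice of the maximal family $\scr{D}$ in Theorem~\ref{compact} depends on compactness. We do not know whether that theorem and the Main Theorem have the following common generalization.

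\begin{question}
Suppose that $L(X)\leq\kappa$ and that $X$ is the union of at most $2^\kappa$ subspaces of tightness at most $\kappa$. Must $L(X^c_\kappa)\leq 2^\kappa$?
\end{question}

\end{document}
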